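\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the volume estimates for metric balls\\ in Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ang, Falconet and Sun (2020) showed that, for every $\gamma\in(0,2)$, the volume of a unit metric ball in $\gamma$-Liouville quantum gravity has finite moments of all real orders, and that balls of radius $s$ centered in a compact set have volume $s^{d_\gamma+o(1)}$, uniformly in the center. We give a short proof of this theorem. The upper and the lower bound each come from a deterministic argument on dyadic squares, followed by a first moment computation. The argument controls all centers and radii at once, through a single integrable random variable.
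\end{abstract}

\section{Introduction}

Liouville quantum gravity (LQG) with parameter $\gamma\in(0,2)$ is the random geometry obtained by weighting the plane with the exponential of a Gaussian free field (GFF) $h$. It carries a volume measure $\mu_h$, which is an instance of Gaussian multiplicative chaos \cite{Kahane,DS}. It also carries a metric $D_h$, constructed by Ding, Dub\'edat, Dunlap and Falconet \cite{DDDF} and by Gwynne and Miller \cite{GMunique}, whose Hausdorff dimension is denoted by $d_\gamma$ \cite{DG,GP}. The two objects come from separate limiting procedures, and the following theorem of Ang, Falconet and Sun relates them. We write $\cB_s(z;D_h)$ for the open $D_h$-ball with center $z$ and radius $s$.

\begin{thm}[{\cite[Theorem 1.1]{AFS}}]\label{thm-main}
Let $\gamma\in(0,2)$, and let $h$ be the whole-plane GFF whose average on the unit circle is zero. Then
\begin{equation}\label{eq-moments}
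\E\left[\mu_h(\cB_1(0;D_h))^p\right]<\infty\qquad\text{for every }p\in\R.
\end{equation}
For each compact $K\subset\C$ and each $\eps>0$, almost surely
\begin{equation}\label{eq-uniform}
\sup_{s\in(0,1)}\sup_{z\in K}\frac{\mu_h(\cB_s(z;D_h))}{s^{d_\gamma-\eps}}<\infty
\qquad\text{and}\qquad
\inf_{s\in(0,1)}\inf_{z\in K}\frac{\mu_h(\cB_s(z;D_h))}{s^{d_\gamma+\eps}}>0.
\end{equation}
Almost surely, every bounded set with nonempty interior has Minkowski dimension $d_\gamma$ for $D_h$.
\end{thm}

By comparison, the volume of a Euclidean ball has moments only of order $p<4/\gamma^2$. For $\gamma=\sqrt{8/3}$, volume estimates of this type go back to Le Gall's work on the Brownian map \cite{LeGall}. For general $\gamma$ we know of no proof other than the one in \cite{AFS}, which later works such as \cite{GS,BGH} quote. The purpose of this paper is to give a short proof. We deduce Theorem~\ref{thm-main} from the following pair of inequalities, in which $\diam$ is the $D_h$-diameter and $S_0=[-\frac14,\frac14]^2$.

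\begin{thm}\label{thm-pathwise}
Let $\gamma$ and $h$ be as above, let $\theta\in(1,4/\gamma^2)$, and let $k>\theta$ be an integer. There is a random variable $W$ with $\E[W]<\infty$ such that, almost surely,
\begin{align}
\mu_h(E)^k&\le W\,\diam(E)^{d_\gamma(k-\theta)}&&\text{for all nonempty Borel sets }E\subset S_0,\label{eq-upper}\\
s^{d_\gamma k}&\le W\,\mu_h(\cB_s(z;D_h))^{k-\theta}&&\text{for all }z\in S_0\text{ and }s\in(0,1].\label{eq-lower}
\end{align}
\end{thm}

Letting $k\to\infty$ with $\theta$ fixed yields both the high moments and the exponent $d_\gamma$. Besides the defining properties of $h$, $\mu_h$ and $D_h$, the proof uses only the standard moment bounds for \emph{deterministic} sets recalled in Proposition~\ref{prop-inputs}. Each of these concerns the measure alone or the metric alone. No result of \cite{AFS} is used.

In \cite{AFS}, the $k$th moment is written as an integral over $k$-tuples of points, with a logarithmic singularity at each point. The tuples are organized into trees of clusters, and the integral is bounded by induction on $k$, using a $\star$-scale invariant field and a global regularity event. The negative moments require a study of a geodesic across scales, together with an extension of \cite[Proposition 4.5]{GMSTutte} on Euclidean balls inside metric balls. A Borel--Cantelli argument and the bi-H\"older continuity of $D_h$ then give \eqref{eq-uniform}. All these steps are avoided here. For \eqref{eq-upper}, we select one dyadic square in which the mass of $E$ is spread out, so that clusters never arise. For \eqref{eq-lower}, we select in each dyadic square the best of several subsquares, and chain these towards the center of the ball. We do not revisit the further results of \cite{AFS} on fields with a logarithmic singularity and on Liouville Brownian motion.

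Several ingredients are borrowed. The idea that annulus crossing distances keep a metric ball away from the regions where the field is large is from \cite{AFS}, as is the idea of looking for volume at a scale where much distance is accumulated. Selecting a square of maximal density is the ``two-ends'' reduction from work on the Kakeya problem \cite{Wolff}, and passing from there to a product over separated pieces is in the spirit of Bourgain and Guth \cite{BG}. The exponent in Lemma~\ref{lem-scaling} is the classical one of Kahane and Peyri\`ere \cite{KP}. Dyadic chaining and the near-independence of the field in separated regions are standard tools for the LQG metric; see \cite{DFGPS,GMunique}.

\paragraph*{Paper outline.} Section~\ref{sec-background} lists the inputs and proves two lemmas, on scaling and on decoupling. Section~\ref{sec-positive} proves \eqref{eq-upper} and treats the positive moments. Section~\ref{sec-negative} proves \eqref{eq-lower} and treats the negative moments. The remaining assertions of Theorem~\ref{thm-main} are derived in Section~\ref{sec-uniform}.

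\section{Background and preliminaries}\label{sec-background}

\subsection{Notation}

We abbreviate $\mu=\mu_h$, $D=D_h$, $\cB_s(z)=\cB_s(z;D_h)$ and $d=d_\gamma>2$, and we set $\xi=\gamma/d$ and $Q=2/\gamma+\gamma/2>2$. The open unit disk is $\D$. For an open set $U$, the internal metric $D^U(x,y)$ is the infimum of the $D$-lengths of paths from $x$ to $y$ in $U$.

Squares are closed and have sides parallel to the axes. For a square $S$ and $\lambda>0$, the square $\lambda S$ has the same center and $\lambda$ times the side length. Squares $T_1,\dots,T_N$ are \emph{separated} if $2T_1,\dots,2T_N$ are pairwise disjoint. We write $D^{2T}$ for the internal metric in the interior of $2T$, and put
\[
\Delta(T)=D(T,\partial(2T)),\qquad \delta(T)=\sup_{x,y\in T}D^{2T}(x,y).
\]

Let $\cD_n$ be the subdivision of $S_0$ into $4^n$ equal squares, and let $\cD=\bigcup_{n\ge0}\cD_n$. The \emph{children} of $S\in\cD_n$ are the four squares of $\cD_{n+1}$ that it contains. If $S\in\cD_n$ has center $z$, then $\varphi_S(w)=2^{-n}w+z$ maps $S_0$ onto $S$. Since $2S_0\subset\D$ and $|z|\le 1-2^{-n}$, we have $2S\subset\varphi_S(\D)\subset\D$.

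Throughout, $\theta$ and $k$ are as in Theorem~\ref{thm-pathwise}, and
\begin{equation}\label{eq-kappa}
\kappa=\gamma Q\theta-\frac{\gamma^2\theta^2}{2}-2=(\theta-1)\Big(2-\frac{\gamma^2\theta}{2}\Big)>0,\qquad \beta=\frac{\kappa}{2k}.
\end{equation}

\subsection{The GFF, the LQG measure and the LQG metric}

The field $h$ is the centered Gaussian distribution with covariance kernel
\[
\log\frac{\max(|x|,1)\max(|y|,1)}{|x-y|},
\]
and $h_r(z)$ is its average on the circle of radius $r$ about $z$. For fixed $r$ and $z$, the field $h(r\cdot+z)-h_r(z)$ has the law of $h$. The Markov property \cite[Lemma 2.2]{GMSharm} states that, on an open set $U\subset\D$, we can write $h=\mathfrak h+\mathring h$, where $\mathfrak h$ is a centered Gaussian harmonic function and $\mathring h$ is an independent zero-boundary GFF. The restrictions of $\mathring h$ to the different components of $U$ are independent.

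The measure $\mu=\lim_{\eps\to0}\eps^{\gamma^2/2}e^{\gamma h_\eps(z)}dz$ is locally finite, and $D$ is a length metric that induces the Euclidean topology. They have the following properties, also when a continuous function is added to $h$ \cite{DS,GMunique}.
\begin{itemize}
\item \textbf{Locality.} For a deterministic open set $U$, the pair $(\mu|_U,D^U)$ is a.s.\ determined by $h|_U$.
\item \textbf{Weyl scaling.} Adding a continuous function $f$ to $h$ multiplies the volume element by $e^{\gamma f}$ and the length element by $e^{\xi f}$.
\item \textbf{Coordinate change.} For a deterministic map $\varphi(w)=rw+z$ with $r>0$, the pullbacks of $\mu$ and $D$ by $\varphi$ are a.s.\ the measure and the metric of the field $h\circ\varphi+Q\log r$.
\end{itemize}
Combining the last two properties, we get
\begin{equation}\label{eq-pullback}
(\varphi^*\mu,\varphi^*D)=\big(\Lambda\,\mu_{\widetilde h},\ \Lambda^{1/d}D_{\widetilde h}\big),\qquad\text{where }\ \widetilde h=h\circ\varphi-h_r(z),\quad \Lambda=r^{\gamma Q}e^{\gamma h_r(z)}.
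\end{equation}

The quantitative inputs are the following. The first is due to Kahane \cite{Kahane} and Molchan \cite{Molchan}; see \cite[Theorems 2.11 and 2.12]{RV}. The other two are \cite[Theorems 1.8 and 1.9]{DFGPS}.

\begin{Prop}[Moments for deterministic sets]\label{prop-inputs}
Let $T\subset S_0$ be a square.
\begin{enumerate}
\item[(a)] $\E[\mu(T)^p]<\infty$ for $p\in(-\infty,4/\gamma^2)$.
\item[(b)] $\E[\delta(T)^p]<\infty$ for $p\in(-\infty,4d/\gamma^2)$.
\item[(c)] Let $K_1,K_2$ be disjoint compact connected subsets of a connected open set $U\subset\C$, neither of them a single point. Then $\E[D^U(K_1,K_2)^p]<\infty$ for all $p\in\R$. In particular, $\Delta(T)$ has moments of all real orders.
\end{enumerate}
\end{Prop}

\subsection{Scaling and decoupling}

A family $(F(S))_{S\in\cD}$ of nonnegative random variables is an \emph{observable of degree $\theta$} if
\[
F(S)=f\big(\varphi_S^*(\mu|_{\varphi_S(\D)}),\ \varphi_S^*D^{\varphi_S(\D)}\big)
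\]
for one measurable function $f$ such that $f(\lambda\nu,\lambda^{1/d}\rho)=\lambda^\theta f(\nu,\rho)$ for all $\lambda>0$. In words, $F(S)$ is computed from volumes and lengths near $S$, by the same rule for every $S$, and it scales like a volume to the power $\theta$.

\begin{Lem}[Scaling]\label{lem-scaling}
If $F$ is an observable of degree $\theta$ and $\E[F(S_0)]<\infty$, then
\[
\Sigma(F):=\sum_{n\ge0}2^{\beta kn}\sum_{S\in\cD_n}F(S)
\]
has finite expectation.
\end{Lem}

\begin{proof}
Let $S\in\cD_n$ have center $z$, and apply \eqref{eq-pullback} with $\varphi=\varphi_S$ and $r=2^{-n}$. On $\overline\D$ the covariance kernel of $h$ is $\log|x-y|^{-1}$. Hence the variance of $h_r(z)$, and its covariance with $h(x)$ for any $x\in\varphi_S(\D)$, are both equal to $\log r^{-1}$. It follows that $h_r(z)$ is independent of $\widetilde h|_\D$. Since $\widetilde h$ has the law of $h$, locality and \eqref{eq-pullback} give
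\[
\E[F(S)]=\E[\Lambda^\theta]\,\E[F(S_0)]=r^{\gamma Q\theta-\gamma^2\theta^2/2}\,\E[F(S_0)]=2^{-(2+\kappa)n}\,\E[F(S_0)].
\]
There are $4^n$ squares in $\cD_n$, and $\beta k=\kappa/2$, so the series of expectations converges.
\end{proof}

\begin{Lem}[Decoupling]\label{lem-decoupling}
Let $T_1,\dots,T_N\subset S_0$ be separated squares and let $a>0$. For each $i$, let $X_i$ be one of the variables $\mu(T_i)$, $\delta(T_i)$, $\Delta(T_i)^{-a}$. Then $\E[X_1\cdots X_N]<\infty$.
\end{Lem}

\begin{proof}
Choose disjoint open squares $U_i$ with $2T_i\subset U_i\subset\D$, and write $h=\mathfrak h+\mathring h$ on their union. Let $H$ be the maximum of $|\mathfrak h|$ on $\bigcup_i2T_i$. By Fernique's theorem, $H$ has all exponential moments.

Define $\mathring X_i$ like $X_i$, after multiplying the volume element by $e^{-\gamma\mathfrak h}$ and the length element by $e^{-\xi\mathfrak h}$. By Weyl scaling and locality, $\mathring X_i$ is a function of $\mathring h|_{U_i}$; see \cite[Remark 1.2]{GMconf}. So $H,\mathring X_1,\dots,\mathring X_N$ are independent. As $X_i$ involves only volumes and lengths of paths in $2T_i$, there is a constant $b$ such that
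\[
e^{-bH}\mathring X_i\le X_i\le e^{bH}\mathring X_i\qquad\text{for all }i.
\]
The left inequality gives $\E[e^{-bH}]\,\E[\mathring X_i]\le\E[X_i]$, which is finite by Proposition~\ref{prop-inputs}. The right inequality then gives $\E[\prod_iX_i]\le\E[e^{NbH}]\prod_i\E[\mathring X_i]<\infty$.
\end{proof}

\section{Positive moments}\label{sec-positive}

This section establishes \eqref{eq-upper} and the following consequence.

\begin{Prop}\label{prop-positive}
We have $\E[\mu(\cB_1(0))^p]<\infty$ for every $p\ge0$.
\end{Prop}

\paragraph*{Outline of the proof.} The $k$th power of the volume of a square need not be integrable, whereas the product of the volumes of $k$ separated squares always is. We show that any set $E$ puts a sizeable part of its mass in each of $k+1$ separated squares, all at the same scale and close together. We use $k$ of them to bound $\mu(E)^k$ from above, and the remaining one to bound $\diam(E)$ from below. The ratio of the two bounds, with suitable powers, is an observable of degree $\theta$, which Lemma~\ref{lem-scaling} sums over all positions and scales.

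\subsection{A square in which the mass is spread out}

\begin{Lem}\label{lem-spread}
Let $N,m$ be positive integers with $2^{\beta m}\ge50N$. Let $\nu$ be a nonzero finite measure on $S_0$ such that $2^{\beta n}\max_{S\in\cD_n}\nu(S)\to0$ as $n\to\infty$. Then there exist $n\ge0$, a square $S\in\cD_n$, and $N$ separated squares $T\in\cD_{n+m}$ contained in $S$, each of which satisfies
\[
\nu(T)\ge\tfrac12\,4^{-m}\,2^{-\beta n}\,\nu(S_0).
\]
\end{Lem}

\begin{proof}
By the hypothesis, we can choose $n$ and $S\in\cD_n$ that maximize $2^{\beta n}\nu(S)$. Then $\nu(S)\ge2^{-\beta n}\nu(S_0)$, and each of the $4^m$ squares $T\in\cD_{n+m}$ in $S$ has $\nu(T)\le2^{-\beta m}\nu(S)$.

Call such a square heavy if $\nu(T)\ge\frac124^{-m}\nu(S)$. The other squares carry at most half of $\nu(S)$, so there are at least $\frac122^{\beta m}\ge25N$ heavy squares. For a given $T$, at most $25$ squares $T'\in\cD_{n+m}$ satisfy $2T\cap2T'\ne\emptyset$. We can therefore pick $N$ separated heavy squares one after the other.
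\end{proof}

\subsection{Volume is bounded by diameter}

\begin{proof}[Proof of \eqref{eq-upper}]
Fix $m$ with $2^{\beta m}\ge50(k+1)$. For $S\in\cD_n$, set
\[
F(S)=\sum_{(T_0,\dots,T_k)}\frac{\mu(T_1)\cdots\mu(T_k)}{\Delta(T_0)^{d(k-\theta)}},
\]
where the sum runs over the $(k+1)$-tuples of separated squares of $\cD_{n+m}$ contained in $S$. This is an observable of degree $k-(k-\theta)=\theta$, and $\E[F(S_0)]<\infty$ by Lemma~\ref{lem-decoupling}. So $\Sigma(F)$ is integrable by Lemma~\ref{lem-scaling}. That lemma also applies to $S\mapsto\mu(S)^\theta$, by Proposition~\ref{prop-inputs}(a). Since $k>\theta$, it shows that almost surely
\begin{equation}\label{eq-holder}
2^{\beta n}\max_{S\in\cD_n}\mu(S)\to0\qquad\text{as }n\to\infty.
\end{equation}

Assume \eqref{eq-holder}, and let $E\subset S_0$ be any Borel set with $\mu(E)>0$. Lemma~\ref{lem-spread}, applied to $\nu=\mu(\cdot\cap E)$ with $N=k+1$, gives $S\in\cD_n$ and a tuple $(T_0,\dots,T_k)$ from the sum defining $F(S)$ such that
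\[
\mu(E\cap T_i)\ge c\,2^{-\beta n}\mu(E)\quad\text{for }i=0,\dots,k,\qquad\text{where }c=\tfrac124^{-m}.
\]
In particular, $E$ meets both $T_0$ and $T_1$. Every path between these squares crosses $\partial(2T_0)$, so $\Delta(T_0)\le\diam(E)$. Therefore
\[
\mu(E)^k\le c^{-k}2^{\beta kn}\mu(T_1)\cdots\mu(T_k)\left(\frac{\diam(E)}{\Delta(T_0)}\right)^{d(k-\theta)}\le c^{-k}\,\Sigma(F)\,\diam(E)^{d(k-\theta)}.\qedhere
\]
\end{proof}

\subsection{Moment bounds in the whole plane}\label{sec-whole-plane}

It remains to deal with the fact that $\cB_1(0)$ may leave $S_0$. For $R\ge1$, let $h^R=h(R\,\cdot)-h_R(0)$ and $\Lambda_R=R^{\gamma Q}e^{\gamma h_R(0)}$. Here $h^R$ has the law of $h$, and $h_R(0)$ is a centered Gaussian of variance $\log R$. Let $W_R$ be the variable in \eqref{eq-upper} for the field $h^R$, whose law does not depend on $R$. By \eqref{eq-pullback}, almost surely
\begin{equation}\label{eq-upper-R}
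\mu(E)^k\le\Lambda_R^\theta\,W_R\,\diam(E)^{d(k-\theta)}\qquad\text{for all nonempty Borel sets }E\subset RS_0.
\end{equation}

Consider the event $A_R=\{\Delta(\frac R2S_0)\ge1\}$. On $A_R$, we have $\cB_1(z)\subset RS_0$ for every $z\in\frac R2S_0$. By \eqref{eq-pullback}, the variable $\Lambda_R^{-1/d}\Delta(\frac R2S_0)$ has the law of $\Delta(\frac12S_0)$. Markov's inequality, the Cauchy--Schwarz inequality and Proposition~\ref{prop-inputs}(c) give a constant $C$ such that
\begin{equation}\label{eq-escape}
\P[A_R^c]\le\E\big[\Delta(\tfrac R2S_0)^{-1/\xi}\big]\le C\,\E\big[\Lambda_R^{-2/\gamma}\big]^{1/2}=CR^{1-Q}\le C/R.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop-positive}]
On $A_R$, we can apply \eqref{eq-upper-R} to $E=\cB_1(0)$, whose diameter is at most $2$. By the Cauchy--Schwarz inequality,
\[
\E\big[(\Lambda_R^\theta W_R)^{1/2}\big]\le\E[W_1]^{1/2}R^{b},\qquad\text{where }b=\tfrac12\gamma Q\theta+\tfrac14\gamma^2\theta^2.
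\]
Together with \eqref{eq-escape} and Markov's inequality, this gives a constant $C_k$ such that, for all $t,R\ge1$,
\[
\P[\mu(\cB_1(0))>t]\le C/R+C_kR^bt^{-k/2}.
\]
For $R=t^{k/(2b+2)}$, the right side equals $(C+C_k)\,t^{-k/(2b+2)}$. Since $b$ does not depend on $k$, and $k$ can be arbitrarily large, all positive moments are finite.
\end{proof}

\section{Negative moments}\label{sec-negative}

We now prove \eqref{eq-lower}. Its special case $z=0$, $s=1$ reads $\mu(\cB_1(0))^{-(k-\theta)}\le W$. As $k$ is arbitrary, this yields the following, and with it the rest of \eqref{eq-moments}.

\begin{Prop}\label{prop-negative}
We have $\E[\mu(\cB_1(0))^{-p}]<\infty$ for every $p\ge0$.
\end{Prop}

\paragraph*{Outline of the proof.} A square close to $z$ lies in $\cB_s(z)$ if its diameter is small, but the bound we have for diameters covers only finitely many moments. The smallest diameter among $N$ separated squares has at least $N$ moments. We therefore mark such a subsquare in every dyadic square, and follow the marked squares down to $z$. After the last one that is not contained in the ball, the steps of this chain add up to at least $s$. One step is thus long, and it ends at a marked square inside the ball, whose volume we compare with the length of the step.

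\subsection{The best of \texorpdfstring{$N$}{N} squares}

Fix an integer $N\ge2dk$ and separated squares $T_1,\dots,T_N\subset S_0$. For $S\in\cD$, let $S^*$ be the square among $\varphi_S(T_1),\dots,\varphi_S(T_N)$ for which $\delta$ is smallest, with ties broken by the index. Consider the five squares consisting of $S^*$ and of $(S')^*$ for the four children $S'$ of $S$. Let $\ell(S)$ be the $D^{2S}$-diameter of their union, let $v(S)$ be the smallest of their five volumes, and set
\[
G(S)=\frac{\ell(S)^{dk}}{v(S)^{k-\theta}}.
\]
The choice of $S^*$ is unaffected when all lengths are multiplied by a constant, so $G$ is an observable of degree $\theta$.

\begin{Lem}\label{lem-best}
The variables $v(S_0)^{-(k-\theta)}$ and $\Sigma(G)$ are integrable.
\end{Lem}

\begin{proof}
The five squares attached to $S_0$ are taken from a deterministic list of $5N$ squares. Hence $1/v(S_0)$ has all positive moments, by Proposition~\ref{prop-inputs}(a).

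For each fixed $S$ we have $\delta(S^*)^N\le\prod_{i=1}^N\delta(\varphi_S(T_i))$, so $\delta(S^*)\in L^N$ by Lemma~\ref{lem-decoupling}. By the triangle inequality, $\ell(S_0)$ is at most the sum of the values of $\delta$ on the five squares, plus the largest $D^{2S_0}$-distance between two squares of the list. Each such distance either vanishes, when the two squares meet, or has all moments by Proposition~\ref{prop-inputs}(c). Thus $\ell(S_0)\in L^N$. Since $N\ge2dk$, the Cauchy--Schwarz inequality gives $\E[G(S_0)]<\infty$, and Lemma~\ref{lem-scaling} applies.
\end{proof}

\subsection{Chaining towards the center}

\begin{proof}[Proof of \eqref{eq-lower}]
Let $z\in S_0$ and $s\in(0,1]$, and write $V=\mu(\cB_s(z))$. Choose nested squares $S_0\supset S_1\supset\cdots$ with $z\in S_j\in\cD_j$. Since $\cB_s(z)$ is a Euclidean neighborhood of $z$, it contains $S_j^*$ for all large $j$.

If $S_0^*\subset\cB_s(z)$, then $V\ge v(S_0)$, and so $s^{dk}\le1\le v(S_0)^{-(k-\theta)}V^{k-\theta}$.

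Otherwise, let $n$ be the last index with $S_n^*\not\subset\cB_s(z)$. Pick $x_n\in S_n^*\setminus\cB_s(z)$, and pick $x_j\in S_j^*$ for $j>n$. Then $x_j\to z$, so
\[
s\le D(x_n,z)\le\sum_{j\ge n}D(x_j,x_{j+1})\le\sum_{j\ge n}\ell(S_j).
\]
Consequently, some $j\ge n$ satisfies $\ell(S_j)\ge c\,2^{-\beta j/d}s$, where $c=1-2^{-\beta/d}$. As $j+1>n$, the square $S_{j+1}^*$ lies in $\cB_s(z)$, which gives $v(S_j)\le V$. Therefore
\[
s^{dk}\le c^{-dk}2^{\beta kj}\ell(S_j)^{dk}=c^{-dk}2^{\beta kj}G(S_j)\,v(S_j)^{k-\theta}\le c^{-dk}\,\Sigma(G)\,V^{k-\theta}.
\]
In both cases \eqref{eq-lower} holds with the variable $v(S_0)^{-(k-\theta)}+c^{-dk}\Sigma(G)$. It does not depend on $z$ or $s$, and it is integrable by Lemma~\ref{lem-best}.
\end{proof}

Taking for $W$ the sum of the variables found for \eqref{eq-upper} and \eqref{eq-lower} proves Theorem~\ref{thm-pathwise}.

\section{Uniform volume estimates and Minkowski dimension}\label{sec-uniform}

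We keep the notation of Section~\ref{sec-whole-plane}, where $W_R$ now denotes the variable of Theorem~\ref{thm-pathwise} for the field $h^R$. By \eqref{eq-pullback} and \eqref{eq-lower}, almost surely
\begin{equation}\label{eq-lower-R}
s^{dk}\le\Lambda_R^\theta\,W_R\,\mu(\cB_s(z))^{k-\theta}\qquad\text{for all }z\in RS_0\text{ and }0<s\le\Lambda_R^{1/d}.
\end{equation}
We work on the event that \eqref{eq-upper-R} and \eqref{eq-lower-R} hold with $W_R<\infty$ for all integers $R\ge1$ and $k>\theta$, and that $A_R$ occurs for infinitely many integers $R$. By \eqref{eq-escape}, this event has probability one.

\begin{proof}[Proof of \eqref{eq-uniform}]
Given $K$, choose an integer $R$ such that $K\subset\frac R2S_0$ and $A_R$ occurs. For $z\in K$ and $s\in(0,1)$, the ball $\cB_s(z)$ lies in $RS_0$ and has diameter at most $2s$. Hence \eqref{eq-upper-R} and \eqref{eq-lower-R} give random constants $c,C\in(0,\infty)$, independent of $z$ and $s$, such that
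\[
c\,s^{dk/(k-\theta)}\le\mu(\cB_s(z))\le C\,s^{d(k-\theta)/k}.
\]
Here the lower bound is first obtained for $s\le\Lambda_R^{1/d}$. It extends to all $s<1$ after decreasing $c$, because the volume increases with $s$. For large $k$, both exponents are within $\eps$ of $d$.
\end{proof}

\begin{proof}[Proof of the statement on Minkowski dimension]
Let $X$ be a bounded set with nonempty interior, and let $N_s$ be the least number of metric balls of radius $s$ that cover $X$. Fix $\eps>0$, and let $c,C$ and $R$ be as in the previous proof for $K=\overline X$, with $k$ large. Let $s<1/2$.

The interior of $X$ contains a metric ball, so $\mu(X^\circ)>0$. Each ball of a minimal cover lies in a ball of radius $2s$ centered in $X$. Thus
\[
\mu(X^\circ)\le N_s\,C\,(2s)^{d-\eps}.
\]
Next, take a maximal set of points of $X$ at mutual distances at least $s$. The balls of radius $s$ about these points cover $X$, while those of radius $s/2$ are disjoint and lie in $RS_0$. Thus
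\[
N_s\,c\,(s/2)^{d+\eps}\le\mu(RS_0)<\infty.
\]
Since $\eps$ is arbitrary, $\log N_s/\log s^{-1}\to d$ as $s\to0$. This completes the proof of Theorem~\ref{thm-main}.
\end{proof}

\end{document}
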